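\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\uv}{\underline{v}}
\newcommand{\Tiat}{T^{iat}}
\newcommand{\Tx}{T^{\text{exit}}}
\newcommand{\Tmin}{T^{\min}}
\newcommand{\tauocc}{\tau^{\text{occ}}}

\begin{document}

\title{Sharp approach-time bounds\\ for distributed control of vehicle strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a string of vehicles with bounded speed and acceleration that must reach an intersection at prescribed times, each staying able to stop behind its predecessor. The guarantee of Tallapragada and Cort\'es for this problem allows a fixed loss of time per vehicle. We prove that the loss is incurred only once, however long the string, both for their controller and for a new one. The new controller is distributed and needs only that the initial configuration be safe and that each prescribed time be attainable in isolation. It brings each vehicle to the intersection as close to schedule as the motion of its predecessor permits, and within an explicit constant of the centralized optimum. Its worst-case bounds are optimal for all values of the parameters, even among centralized controllers. We also show that no distributed controller meets every feasible schedule.
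\end{abstract}

\section{Introduction}

An intersection manager has to reserve the intersection for as long as a group of automated vehicles might need to cross it. The reservation comes from a worst-case guarantee on the vehicles' controllers, so slack in that guarantee is lost capacity. Tallapragada and Cort\'es~\cite{TC} gave such a guarantee for a string of vehicles that keep a speed-dependent braking distance. Their bound charges every vehicle a fixed time $\Tiat$. With their parameters, this is more than six times the time $L/V$ in which a vehicle of length $L$ passes at the speed limit $V$. For eight vehicles the bound is $12.72$\,s, while one of their simulations uses $3.3$\,s, and they leave tighter bounds for future work. Here we determine what can be guaranteed in their model.

\subsubsection*{Literature review}

The closest work is~\cite{TC}, whose main result we recall in Remark~\ref{rem:TC}. Its controller is the local layer of the intersection manager in~\cite{TC2}. Speed-dependent safety constraints at intersections also appear in~\cite{KCK}, and in~\cite{GT}, where trajectories are computed by optimization. The work~\cite{PN} obtains sufficient gaps between scheduled times under a similar constraint from a numerical program, and~\cite{TBB} studies platoons with braking-distance margins but without arrival times. We know of no earlier improvement of the bound in~\cite{TC}, nor of a matching lower bound.

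More is known when vehicles need only keep a fixed distance. Miculescu and Karaman~\cite{MK} attain the headway $L/V$ with centrally planned trajectories, for vehicles that enter a long enough road at full speed. Closed-form trajectories for this setting are given in~\cite{TB,JBB}. Colombo and Del Vecchio~\cite{CD} use monotonicity of the dynamics to reduce collision avoidance to scheduling. Theorem~\ref{thm:sharp} shows that the headway $L/V$ cannot be guaranteed in the model of~\cite{TC}.

We use several ideas from this literature. Driving at the largest safe speed is the car-following rule of Gipps~\cite{Gipps} and Krau{\ss} et al.~\cite{KWG}, here with zero reaction time. Advancing as far as possible before slowing down is the principle behind the trajectories of~\cite{MK}. The following law~\eqref{eq:tight} and the critical speed $\uv$ come from~\cite{TC}. Estimates made of a time per vehicle plus one lost time are traditional in signal timing~\cite{Webster}.

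\subsubsection*{Statement of contributions}

Let $\tau_j$ and $T_j$ be the prescribed and actual approach times of vehicle $j$, let $a$ and $b$ be the largest acceleration and deceleration, and let $\nu$ be the least crossing speed. Our first contribution is a distributed controller with
\begin{equation*}
 \tau_j\le T_j\le \max\Big\{\tau_j,\ \max_{i<j}\Big[\tau_i+(j-i)\frac LV\Big]+c_1\Big\},
 \qquad c_1=\frac{aV}{2b(a+b)}+\frac{(V-\nu)^2}{2aV}
\end{equation*}
(Theorem~\ref{thm:main}). Without $c_1$, the right-hand side is a lower bound for every controller that lets no vehicle arrive early. Hence each vehicle is within $c_1$ of the centralized optimum, whatever the length of the string. Each vehicle is also exactly optimal given the motion of its predecessor. The hypothesis of~\cite{TC} on the initial distance to the intersection is not needed.

The second contribution is the method of proof, a potential that passes from each vehicle to the next with no loss other than the standstill spacing. It applies to a class of controllers that includes the fuel-seeking controller of~\cite{TC}, which therefore obeys a bound of the same form (Theorem~\ref{thm:prompt}).

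The third contribution consists of two converses. Our bounds are the best of their form, even for centralized control (Theorem~\ref{thm:sharp}). In particular, $c_1$ is optimal, except in a range of parameters with strong brakes and slow crossing, where we find the smaller optimal value. Moreover, no distributed controller matches the centralized optimum on all instances (Theorem~\ref{thm:nogo}).

\subsubsection*{Organization}

Section~\ref{sec:prob} sets up the model and Section~\ref{sec:design} constructs the controller. Section~\ref{sec:evol} proves the bounds and their converses. Section~\ref{sec:num} evaluates the bounds for the parameters of~\cite{TC}, and Section~\ref{sec:conc} lists what remains open.

\subsubsection*{Notation}

We write $[z]_+=\max\{z,0\}$, and ``a.e.'' refers to time. Two locally Lipschitz functions have the same derivative a.e.\ on the set where they agree. We call the following elementary fact the \emph{barrier principle}: if $\varphi$ is locally Lipschitz, $\varphi(t_0)\ge0$, and $\dot\varphi\ge0$ a.e.\ on $\{\varphi<0\}$, then $\varphi(t)\ge0$ for $t\ge t_0$. Result numbers in~\cite{TC} refer to its arXiv version.

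\section{Problem statement}\label{sec:prob}

The model is that of~\cite{TC}, where our $a,b,V,\nu$ are written $u_M,-u_m,v^M,\nu^{\text{nom}}$. We assume $a,b,L,\Delta>0$ and $0<\nu\le V$. Vehicles $1,\dots,N$ of length $L$ travel on one lane toward the target region $[0,\Delta]$, with vehicle $1$ in front.

\emph{Constraints:} A \emph{motion} is a position $x(t)$ whose speed $v=\dot x$ is Lipschitz with values in $[0,V]$, and whose acceleration $u=\dot v$ lies in $[-b,a]$ a.e. It is at \emph{full throttle} when $u=a$ or $v=V$. Its \emph{stopping point} is $y=x+v^2/(2b)$. Along any motion,
\begin{equation}\label{eq:mono}
 \dot y=v\Big(1+\frac ub\Big)\ge0,\qquad \frac{d}{dt}(v^2-2ax)=2v(u-a)\le0 .
\end{equation}
An \emph{execution} consists of one motion on $[0,\infty)$ for each vehicle. Vehicle $j\ge2$ is \emph{safe} when
\begin{equation*}
 x_{j-1}-x_j\ge \Dc(v_{j-1},v_j)\triangleq L+\frac{[v_j^2-v_{j-1}^2]_+}{2b},
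\end{equation*}
that is, when $x_j\le x_{j-1}-L$ and $y_j\le y_{j-1}-L$. It is \emph{tight} when $y_j=y_{j-1}-L$. A safe and tight vehicle has $v_j\ge v_{j-1}$. An execution is safe if all vehicles are safe at all times.

An \emph{instance} specifies initial states with $x_j(0)<0$ and prescribed times $\tau_j$. The \emph{approach time} $T_j$ and the \emph{exit time} $\Tx_j$ are the first times at which $x_j=0$ and $x_j=L+\Delta$. The \emph{occupancy time} is $\tauocc=\Tx_N-T_1$. An execution is \emph{valid} if it is safe, $T_j\ge\tau_j$ for all $j$, and $v_j\ge\nu$ whenever $x_j\ge0$. It \emph{meets the schedule} if, in addition, $T_j=\tau_j$ for all $j$.

A state at time $t$ is \emph{on schedule for $\tau$} if $t\le\tau$ and some motion through it has $x(\tau)=0$ and $v(\tau)\ge\nu$, other vehicles being ignored. For vehicle $j$ we take $\tau=\tau_j$ unless we say otherwise. Our standing assumption is:
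\begin{itemize}
\item[(A)] at time $0$, every vehicle is safe and on schedule.
\end{itemize}
No controller can meet the schedule if (A) fails. The hypothesis in~\cite{TC} is:
\begin{itemize}
\item[(B)] at time $0$ every vehicle is safe, $x_1(0)\le-\frac{V^2}{2b}-\frac{\nu^2}{2a}$, and each $\tau_j$ is at least the approach time of vehicle $j$ at full throttle.
\end{itemize}
By~\cite[Lemma~III.4]{TC}, (B) implies (A).

\emph{Objective:} We seek valid executions with approach times as small as possible. The controller must be \emph{distributed}: besides its own state and $\tau_j$, vehicle $j$ may use only information from vehicle $j-1$. In a safe execution $x_j(T_i)\le-(j-i)L$ for $i\le j$. Hence every valid execution satisfies
\begin{equation}\label{eq:lower}
 T_j\ge\hat\tau_j\triangleq\max_{i\le j}\Big[\tau_i+(j-i)\frac LV\Big].
\end{equation}

\begin{remark}[The guarantee of~\cite{TC}]\label{rem:TC}
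The controller of~\cite{TC} has a parameter $\sigma_0>1$. It treats vehicle $j$ as coupled when $v_j\ge v_{j-1}$ and $1\le (x_{j-1}-x_j)/\Dc(v_{j-1},v_j)\le\sigma_0$. An uncoupled vehicle applies a fuel-optimal control that meets $\tau_j$ if there is one, and full throttle otherwise. Under (B), \cite[Theorem~IV.6]{TC} states that its executions are safe, respect the crossing speed, and have $T_1=\tau_1$, and it gives
\begin{equation}\label{eq:TC}
 T_j\le\max\{\tau_j,\ T_{j-1}+\Tiat\},\qquad
 \Tiat=\max\Big\{\frac{\sigma_0\Dc(\nu,V)}{\nu},\ \max_{d,v}\Lc(d,v)\Big\}.
\end{equation}
Here $\Lc(d,v)$ is $(d+\sigma_0\Dc(v,V))/V$ minus the least time needed to cover the distance $d$ from speed $v$. The inner maximum is over $bV/(b+\sigma_0a)\le v\le\nu$ and $d\ge(\nu^2-v^2)/(2a)$, and is omitted if this range is empty. For the equally spaced schedules considered there, \cite[Corollary~IV.7]{TC} deduces
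\begin{equation}\label{eq:TCocc}
 \tauocc\le(N-1)\Tiat+\max\{(L+\Delta)/\nu,\ \Tiat\}.
\end{equation}
\end{remark}

\section{Design of the distributed controller}\label{sec:design}

Each vehicle will drive as fast as safety allows, until continuing to do so would make it early. We first describe the states that are on schedule, and then the fastest safe motion.

\subsection{States on schedule}

For $h\ge0$ and $v\in[0,V]$, let
\begin{equation*}
 d^+(h,v)=\int_0^h\min\{v+ar,V\}\,dr,\qquad
 d^-(h,v)=\int_0^h\max\{v-br,\ 0,\ \nu-a(h-r)\}\,dr .
\end{equation*}

\begin{lemma}[Characterization of the states on schedule]\label{lem:sched}
Let $h=\tau-t\ge0$. The state $(x,v)$ at time $t$ is on schedule for $\tau$ if and only if $v+ah\ge\nu$ and $d^-(h,v)\le-x\le d^+(h,v)$. If moreover $-x=d^-(h,v)$, the only speed profile that achieves this is the integrand of $d^-$. Every state on schedule satisfies
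\begin{equation}\label{eq:C}
 v^2\ge\nu^2+2a\min\{x,0\}.
\end{equation}
\end{lemma}

\begin{proof}
An admissible speed profile on $[0,h]$ that starts at $v$ and ends at $\nu$ or above lies between the two integrands, and it requires $v+ah\ge\nu$. If $v+ah\ge\nu$, both integrands are such profiles, and so are their convex combinations. This proves the first two claims. The last one follows from $x\le0$ and the second inequality in~\eqref{eq:mono}.
\end{proof}

Note that~\eqref{eq:C} gives $v\ge\nu$ whenever $x\ge0$.

\subsection{The fastest safe motion}

\begin{lemma}[Safety is decided by the stopping points]\label{lem:y}
If vehicle $j$ is safe at $t_0$ and $y_j\le y_{j-1}-L$ on $[t_0,t_1]$, then it is safe on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
Let $\varphi=x_{j-1}-L-x_j$. Then $v_j^2\le v_{j-1}^2+2b\varphi$, so $\dot\varphi>0$ when $\varphi<0$. Apply the barrier principle.
\end{proof}

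Suppose that the motion of vehicle $j-1$ is given and that vehicle $j$ has a safe state $(x_0,v_0)$ at time $t_0$. With $\bar v(t)=\min\{v_0+a(t-t_0),V\}$, consider
\begin{equation}\label{eq:fast}
 \dot x=\min\Big\{\bar v(t),\ \sqrt{2b\,[\,y_{j-1}(t)-L-x\,]_+}\Big\},\qquad x(t_0)=x_0 .
\end{equation}
For $j=1$ the second term is omitted, and all conditions on vehicle $j-1$ are void.

\begin{lemma}[Fastest safe motion]\label{lem:fast}
Equation~\eqref{eq:fast} has a unique solution on $[t_0,\infty)$, with the following properties.
\begin{itemize}
\item[(a)] It is a safe motion with $v(t_0)=v_0$, and at a.e.\ time it is tight or at full throttle.
\item[(b)] Every motion $\tilde x$ from the same state with $\tilde y\le y_{j-1}-L$ on $[t_0,\infty)$ satisfies $\tilde x\le x$ and $\tilde y\le y$.
\item[(c)] If $(x_0,v_0)$ satisfies~\eqref{eq:C} and vehicle $j-1$ always does, then so does the solution.
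\end{itemize}
\end{lemma}

\begin{proof}
The right-hand side of~\eqref{eq:fast} is bounded and continuous, so a global solution exists. It is also nonincreasing in $x$. By the barrier principle, a subsolution starting at $x_0$ therefore stays below every solution. In particular the solution is unique.

(a) If $x>x_{j-1}-L$, the square root is at most $v_{j-1}$. The barrier principle gives $x\le x_{j-1}-L$. The positive part in~\eqref{eq:fast} is thus inactive, and
\begin{equation}\label{eq:ymin}
 y=\min\Big\{x+\frac{\bar v^2}{2b},\ y_{j-1}-L\Big\}.
\end{equation}
So the solution is safe, and $v(t_0)=v_0$ because the initial state is safe. Also $v^2=2b(y-x)$ is locally Lipschitz, hence so is $v$ on the open set $\{v>0\}$. Near a time that is not tight we have $v=\bar v$, which is full throttle. At a.e.\ tight time with $v>0$ we have $\dot y=\dot y_{j-1}$, that is,
\begin{equation}\label{eq:tight}
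 u=\frac{v_{j-1}}{v}\,(b+u_{j-1})-b .
\end{equation}
This lies in $[-b,u_{j-1}]$ because $v_{j-1}\le v$. Thus $\dot v\in[-b,a]$ a.e.\ on $\{v>0\}$. Since $v$ is continuous and nonnegative, its difference quotients obey these bounds everywhere.

(b) Such a motion is a subsolution of~\eqref{eq:fast}, so $\tilde x\le x$. Together with $\tilde v\le\bar v$ and~\eqref{eq:ymin}, this gives $\tilde y\le y$.

(c) At a tight time, $v\ge v_{j-1}$ and $x\le x_{j-1}$, so~\eqref{eq:C} is inherited from vehicle $j-1$. It is trivial when $v=V$. In the remaining case $v(t)=v_0+a(t-t_0)$, so the acceleration has been $a$ throughout. Then $v^2-v_0^2=2a(x-x_0)\ge2a(\min\{x,0\}-\min\{x_0,0\})$, and~\eqref{eq:C} follows.
\end{proof}

Equation~\eqref{eq:fast} involves only the present stopping point of the predecessor. In terms of acceleration, it applies full throttle or~\eqref{eq:tight}. The latter is the unsaturated following law of~\cite{TC} at safety ratio~$1$.

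\subsection{Controller design}\label{sec:ctrl}

Vehicle $j$ passes through at most three phases.
\begin{enumerate}
\item It follows~\eqref{eq:fast} from time $0$. It \emph{switches} at the first time $t^*\in[0,\tau_j]$, if there is one, at which
\begin{equation}\label{eq:switch}
 v_j+a(\tau_j-t)\ge\nu\quad\text{and}\quad -x_j=d^-(\tau_j-t,v_j).
\end{equation}
\item On $[t^*,\tau_j]$ it uses the speed $v_j(t)=\max\{v_j(t^*)-b(t-t^*),\ 0,\ \nu-a(\tau_j-t)\}$.
\item From time $\tau_j$ on, it follows~\eqref{eq:fast} again, restarted from its current state.
\end{enumerate}
A vehicle that never switches stays in the first phase. The second phase ignores the predecessor, so we must check that it is safe.

Let $\Tmin_j$ be the approach time of the solution of~\eqref{eq:fast} from time $0$, behind the actual motion of vehicle $j-1$. By Lemma~\ref{lem:fast}(b), no safe motion behind that predecessor arrives before $\Tmin_j$, even if it is planned with knowledge of the predecessor's future.

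\begin{proposition}[Validity and optimal response]\label{prop:ctrl}
Under (A), the controller generates a unique execution, and this execution is valid. At a.e.\ time each vehicle is on schedule, tight, or at full throttle. Moreover, $T_j=\max\{\tau_j,\Tmin_j\}$ for all $j$, and $T_1=\tau_1$.
\end{proposition}

\begin{proof}
We argue by induction on $j$, adding the claim that~\eqref{eq:C} holds at all times. The first phase is covered by Lemmas~\ref{lem:sched} and~\ref{lem:fast}. Condition~\eqref{eq:switch} is closed, so $t^*$ exists if the condition is ever met.

Suppose that the vehicle switches. By Lemma~\ref{lem:sched} it is on schedule throughout $[t^*,\tau_j]$, so~\eqref{eq:C} holds there and $T_j=\tau_j$. There is $t^l\in[t^*,\tau_j]$ such that the vehicle brakes fully or rests on $[t^*,t^l]$, and has speed $\nu-a(\tau_j-t)$ on $[t^l,\tau_j)$. On the first interval $y_j$ is constant and $y_{j-1}$ is nondecreasing, so the vehicle is safe by Lemma~\ref{lem:y}. On the second interval $x_j<0$ and $v_j^2=\nu^2+2ax_j$. Let $t'\in[t^l,\tau_j]$ be the largest time up to which the vehicle is safe. If $t'<\tau_j$, then by Lemma~\ref{lem:y} it is tight at $t'$, where
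\begin{equation*}
 v_{j-1}^2\le v_j^2=\nu^2+2ax_j<\nu^2+2a\min\{x_{j-1},0\}.
\end{equation*}
This contradicts~\eqref{eq:C} for vehicle $j-1$. So the second phase is safe, and Lemma~\ref{lem:fast} covers the third. As the whole motion is safe, $\Tmin_j\le T_j=\tau_j$.

Conversely, suppose that $\Tmin_j\le\tau_j$. Along the solution of~\eqref{eq:fast}, the continuous function $-x-d^-(\tau_j-t,v)$ is nonnegative at $t=0$ by (A), and nonpositive at $t=\Tmin_j$. Let $t$ be a zero between these times and put $h=\tau_j-t$. The solution reaches the origin within time $h$, so $-x\le vh+ah^2/2$. Then~\eqref{eq:C} gives $\nu^2\le v^2-2ax\le(v+ah)^2$. Hence~\eqref{eq:switch} holds at $t$, and the vehicle switches.

A vehicle that does not switch therefore has $T_j=\Tmin_j>\tau_j$. Finally, $\Tmin_1\le\tau_1$ by (A).
\end{proof}

\section{Evolution of the vehicle string}\label{sec:evol}

\subsection{Prompt executions}

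Our upper bounds use only one feature of the controller.

\begin{definition}[Prompt execution]
Let $\sigma\ge1$. Vehicle $j\ge2$ is \emph{$\sigma$-close} when $v_j\ge v_{j-1}$ and $x_{j-1}-x_j\le\sigma\Dc(v_{j-1},v_j)$. An execution is \emph{$\sigma$-prompt} if it is safe and, at a.e.\ time, each vehicle is on schedule, $\sigma$-close, or at full throttle.
\end{definition}

The controller of Section~\ref{sec:ctrl} is $1$-prompt by Proposition~\ref{prop:ctrl}. By Remark~\ref{rem:TC}, under (B) every execution of the controller of~\cite{TC} is $\sigma_0$-prompt.

\begin{lemma}[Speed at and after the approach]\label{lem:speed}
Under (A), every vehicle in a $\sigma$-prompt execution satisfies~\eqref{eq:C} at all times. If $T_j<\infty$, then $v_j(t)\ge\min\{\nu+a(t-T_j),V\}$ for $t\ge T_j$.
\end{lemma}

\begin{proof}
We use induction on $j$. Let $\varphi=v_j^2-\nu^2-2a\min\{x_j,0\}$, so $\varphi(0)\ge0$. When $\varphi<0$, the vehicle is not on schedule by Lemma~\ref{lem:sched}, it is not $\sigma$-close by the induction hypothesis, and $v_j<V$. Hence $u_j=a$ and $\dot\varphi\ge0$ a.e.\ on this set. The barrier principle gives~\eqref{eq:C}.

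Now let $\varphi=v_j-\min\{\nu+a(t-T_j),V\}$, so $\varphi(T_j)\ge0$. For $t>T_j$ we have $x_j>0$, and the vehicle is not on schedule. When $\varphi<0$ we have $v_j<V$, and the vehicle is not $\sigma$-close, by the induction hypothesis and $T_{j-1}\le T_j$. Again $u_j=a$ a.e.\ on this set, and the barrier principle applies.
\end{proof}

\subsection{Guarantees on approach times}

Fix $\sigma\ge1$ and put
\begin{equation*}
 \beta=\frac b\sigma,\qquad \kappa=1+\frac a\beta,\qquad \uv=\frac V\kappa,\qquad
 f(w)=\min\{\kappa w,V\},\qquad F(w)=\int_0^wf(z)\,dz .
\end{equation*}
At full throttle, the point $x+v^2/(2\beta)$ moves at speed $\kappa v$ while $v<V$, and at speed $V$ afterward. Its speed is thus at least $f(v)$, which is a nondecreasing function of $v$. This suggests the potential
\begin{equation}\label{eq:Phi}
 \Phi(h,x,v)=x+\frac{v^2}{2\beta}+\int_0^hf(v+ar)\,dr
 =x+\frac{v^2}{2\beta}+\frac{F(v+ah)-F(v)}a ,
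\end{equation}
which is nondecreasing in $x$ and in $v$. We also need the increasing function
\begin{equation*}
 G(h)=\frac{F(\nu+ah)}a-\frac{\nu^2}{2a},\qquad h\ge-\frac\nu a .
\end{equation*}
For $\ell>0$, define $H_\sigma(\ell)$ by
\begin{equation}\label{eq:Hdef}
 G\big(H_\sigma(\ell)\big)=\ell+\frac{V^2}{2\beta}.
\end{equation}
It is positive, since $G(0)\le\nu^2/(2\beta)$. We have $2F(w)=\kappa w^2$ for $w\le\uv$ and $2F(w)=2Vw-V\uv$ for $w\ge\uv$. With $Q=\nu^2+aV^2/\beta+2a\ell$, this gives
\begin{equation}\label{eq:H}
 H_\sigma(\ell)=\begin{cases}\ell/V+c_\sigma,& Q\ge V\uv,\\[2pt] \big(\sqrt{Q/\kappa}-\nu\big)/a,& Q<V\uv,\end{cases}
 \qquad c_\sigma=\frac{aV}{2\beta(a+\beta)}+\frac{(V-\nu)^2}{2aV}.
\end{equation}
Since $2F(w)\ge2Vw-V\uv$ for all $w\ge0$, we always have $H_\sigma(\ell)\le\ell/V+c_\sigma$. The first case of~\eqref{eq:H} applies to all $\ell$ if $\nu\ge\uv$ or $\beta\le\frac{1+\sqrt5}2\,a$, and to large $\ell$ in any event.

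Given a horizon $s$ and a motion, we write $\phi(t)=\Phi(s-t,x(t),v(t))$ for $t\le s$.

\begin{lemma}[Properties of the potential]\label{lem:pot}
The following hold.
\begin{itemize}
\item[(a)] At a.e.\ time of full throttle, $\dot\phi\ge0$.
\item[(b)] When vehicle $j$ is $\sigma$-close, $\phi_j\ge\phi_{j-1}-\sigma L$.
\item[(c)] If the state at time $t$ is on schedule for some $\tau\le s$, then $\phi(t)\ge G(s-\tau)$.
\item[(d)] $\Phi(h,x,v)\le x+d^+(h,v)+V^2/(2\beta)$ for all $h\ge0$ and $v\in[0,V]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) With $h=s-t$,
\begin{equation*}
 \dot\phi=v\Big(1+\frac u\beta\Big)-\frac ua f(v)-\Big(1-\frac ua\Big)f(v+ah).
\end{equation*}
For $u=a$ this is $\kappa v-f(v)\ge0$. On $\{v=V\}$ we have $u=0$ a.e., and it vanishes.

(b) Closeness gives $x_j+v_j^2/(2\beta)\ge x_{j-1}+v_{j-1}^2/(2\beta)-\sigma L$. It also gives $v_j\ge v_{j-1}$, so the integral in~\eqref{eq:Phi} is at least as large for $j$ as for $j-1$.

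(c) Let $\Psi(h,x,v)=x-v^2/(2a)+F(v+ah)/a$. Then $\Phi-\Psi=(\kappa v^2/2-F(v))/a\ge0$. For $v\in[0,V]$ and $h\ge0$ we have $f(v+ah)\ge v$. Therefore $\Psi$ is nondecreasing in $v$, and along any motion
\begin{equation*}
 \frac d{dt}\Psi(s-t,x,v)=\Big(1-\frac ua\Big)\big(v-f(v+a(s-t))\big)\le0 .
\end{equation*}
Following a motion that reaches the origin at time $\tau$ with speed $w\ge\nu$, we obtain
\begin{equation*}
 \phi(t)\ge\Psi(s-t,x(t),v(t))\ge\Psi(s-\tau,0,w)\ge\Psi(s-\tau,0,\nu)=G(s-\tau).
\end{equation*}

(d) Apply (a) to the full-throttle motion from $(x,v)$ over a time $h$. It ends at $x+d^+(h,v)$ with speed at most $V$.
\end{proof}

Part (b) is the reason that delays do not accumulate. The next lemma turns a bound on the potential into a bound on position, and is used only for the last vehicle of a chain.

\begin{lemma}[From potential to position]\label{lem:last}
Consider a $\sigma$-prompt execution under (A). Let $p\ge0$ and $s\ge\tau_j$ satisfy $d^+(s-\tau_j,\nu)\ge p$. If $j\ge2$, suppose that $\phi_{j-1}\ge p+\sigma L+V^2/(2\beta)$ on $[0,s]$. Then $x_j(s)\ge p$.
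\end{lemma}

\begin{proof}
For any motion let $\chi(t)=x(t)+d^+(s-t,v(t))$. Then
\begin{equation*}
 \dot\chi=\Big(1-\frac ua\Big)\big(v-\min\{v+a(s-t),V\}\big)\le0,
\end{equation*}
with equality at full throttle. When vehicle $j$ is on schedule, following a motion that meets $\tau_j$ shows that $\chi_j\ge d^+(s-\tau_j,\nu)\ge p$. This includes $t=0$. When it is $\sigma$-close, Lemma~\ref{lem:pot}(b) and (d) give $\chi_j\ge\phi_{j-1}-\sigma L-V^2/(2\beta)\ge p$. Hence $\dot\chi_j=0$ a.e.\ on $\{\chi_j<p\}$. By the barrier principle, $x_j(s)=\chi_j(s)\ge p$.
\end{proof}

\begin{theorem}[Delays do not accumulate]\label{thm:prompt}
Under (A), every $\sigma$-prompt execution has $T_1\le\tau_1$ and, for $j\ge2$,
\begin{align}
 T_j&\le\max\Big\{\tau_j,\ \max_{i<j}\big[\tau_i+H_\sigma((j-i)\sigma L)\big]\Big\},\label{eq:cum}\\
 T_j&\le\max\big\{\tau_j,\ T_{j-1}+H_\sigma(\sigma L)\big\}.\label{eq:step}
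\end{align}
Moreover, for all $j\ge1$,
\begin{equation}\label{eq:exit}
 \Tx_j\le\max_{i\le j}\Big[\tau_i+(j-i)\frac{\sigma L}V\Big]+\frac{L+\Delta}V+c_\sigma .
\end{equation}
\end{theorem}

\begin{proof}
Fix $j\ge1$ and $p\ge0$. Take $s\ge\tau_j$ such that
\begin{equation}\label{eq:s}
 d^+(s-\tau_j,\nu)\ge p\qquad\text{and}\qquad s\ge\tau_i+H_\sigma\big(p+(j-i)\sigma L\big)\ \text{ for all } i<j .
\end{equation}
Put $m_i=p+(j-i)\sigma L+V^2/(2\beta)$. We show by induction on $i<j$ that $\phi_i\ge m_i$ on $[0,s]$. When vehicle $i$ is on schedule, and so at $t=0$, Lemma~\ref{lem:pot}(c) and~\eqref{eq:Hdef} give $\phi_i\ge G(s-\tau_i)\ge m_i$. When it is $\sigma$-close, Lemma~\ref{lem:pot}(b) gives $\phi_i\ge m_{i-1}-\sigma L=m_i$. So it is at full throttle a.e.\ on $\{\phi_i<m_i\}$. Lemma~\ref{lem:pot}(a) and the barrier principle complete the induction.

Lemma~\ref{lem:last} now yields $x_j(s)\ge p$. With $p=0$ we obtain $T_1\le\tau_1$ and~\eqref{eq:cum}. With $p=L+\Delta$, the right-hand side of~\eqref{eq:exit} satisfies~\eqref{eq:s}, because $H_\sigma(\ell)\le\ell/V+c_\sigma$ and $d^+(h,\nu)\ge Vh-(V-\nu)^2/(2a)$. This proves~\eqref{eq:exit}.

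For~\eqref{eq:step}, let $s$ be its right-hand side. By Lemma~\ref{lem:last} with $p=0$, it suffices to show that $\phi_{j-1}\ge G(s-T_{j-1})$ on $[0,s]$. By Lemma~\ref{lem:speed}, vehicle $j-1$ is on schedule for $T_{j-1}$ up to that time, so Lemma~\ref{lem:pot}(c) applies there. After $T_{j-1}$, by Lemma~\ref{lem:speed} again, its position and speed are at least those of the full-throttle motion that leaves $(0,\nu)$ at time $T_{j-1}$. The potential of that motion is at least $G(s-T_{j-1})$ by Lemma~\ref{lem:pot}(a) and (c). Monotonicity of $\Phi$ finishes the proof.
\end{proof}

\begin{remark}[Comparison with~\eqref{eq:TC}]
For $\sigma=\sigma_0$, Theorem~\ref{thm:prompt} applies to the unmodified controller of~\cite{TC}, and~\eqref{eq:step} implies~\eqref{eq:TC}. Indeed, if $\nu\ge\uv$, substitution gives $H_\sigma(\sigma L)=\Lc\big((\nu^2-\uv^2)/(2a),\uv\big)\le\Tiat$. If $\nu<\uv$, then $G(h)>\nu^2/(2\beta)+\nu h$ for $h>0$, so $H_\sigma(\sigma L)<\sigma\Dc(\nu,V)/\nu\le\Tiat$. As $\nu\to0$, $\Tiat$ diverges while $H_\sigma(\sigma L)$ stays bounded. The main gain, however, is~\eqref{eq:cum}. Across $k$ vehicles it allows at most $k\sigma_0L/V+c_{\sigma_0}$, where iterating~\eqref{eq:TC} allows $k\Tiat$.
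\end{remark}

We can now state the main result.

\begin{theorem}[Guarantees of the distributed controller]\label{thm:main}
Under (A), the controller of Section~\ref{sec:ctrl} generates a unique execution, which is valid and has $T_1=\tau_1$. For every $j\ge2$:
\begin{itemize}
\item[(a)] $T_j=\max\{\tau_j,\Tmin_j\}$. Thus vehicle $j$ is on time whenever some safe motion behind its predecessor is, and otherwise it arrives as early as possible.
\item[(b)] $T_j\le\max\big\{\tau_j,\ \max_{i<j}[\tau_i+H_1((j-i)L)]\big\}$ and $T_j\le\max\{\tau_j,\ T_{j-1}+H_1(L)\}$.
\item[(c)] $T_j\le\hat\tau_j+c_1$. Hence $T_j\le T_j'+c_1$, where $T_j'$ is the approach time in any valid execution of the same instance.
\end{itemize}
In particular, the schedule is met if $\tau_j-\tau_{j-1}\ge H_1(L)$ for all $j\ge2$.
\end{theorem}

\begin{proof}
Validity, $T_1=\tau_1$ and (a) are in Proposition~\ref{prop:ctrl}. Part (b) is Theorem~\ref{thm:prompt} with $\sigma=1$. Part (c) follows from (b), the inequality $H_1(\ell)\le\ell/V+c_1$, and~\eqref{eq:lower}. The last claim follows from (b) by induction.
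\end{proof}

\begin{remark}[Saving fuel]
A vehicle may first follow any motion that meets $\tau_j$ in isolation, such as a fuel-optimal one, and begin the first phase when it first becomes tight or at time $\tau_j$, whichever comes first. At that moment it is safe by Lemma~\ref{lem:y} and on schedule, so the proof of Proposition~\ref{prop:ctrl} applies from there. The execution is again valid and $1$-prompt. All of Theorem~\ref{thm:main} except (a) remains true.
\end{remark}

\subsection{Limits on achievable performance}

In this subsection $\sigma=1$, so $\beta=b$ and $\uv=bV/(a+b)$. The instances we construct satisfy (B), so the results hold under either hypothesis. We first show that no constant in Theorem~\ref{thm:main}(b) can be lowered, even with centralized control.

\begin{theorem}[Optimality of the bounds]\label{thm:sharp}
Let $h_1,h_2,\dots$ be real numbers. Suppose that every instance satisfying (B) has a valid execution with $T_1=\tau_1$ and
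\begin{equation}\label{eq:hk}
 T_j\le\max\Big\{\tau_j,\ \max_{i<j}[\tau_i+h_{j-i}]\Big\}\qquad\text{for all } j\ge2 .
\end{equation}
Then $h_k\ge H_1(kL)$ for every $k\ge1$. Likewise, $H_1(L)$ is the least constant that can replace $\Tiat$ in~\eqref{eq:TC}, for any controller with valid executions and $T_1=\tau_1$.
\end{theorem}

\begin{proof}
Fix $k$ and let $h=[h_k]_+$. Take $k+1$ vehicles, all with initial speed $V$. For $i\le k$ let
\begin{equation*}
 x_i(0)=-\frac{V^2}{2b}-\frac{\nu^2}{2a}-(i-1)L ,
\end{equation*}
and let $\tau_i=-x_i(0)/V$ for $2\le i\le k$. Choose $\tau_1\ge V/b+\nu/a$ large, and put $\tau_{k+1}=\tau_1+h$ and $x_{k+1}(0)=-V\tau_{k+1}$. For large $\tau_1$, (B) holds and~\eqref{eq:hk} reads $T_{k+1}\le\tau_{k+1}$. This forces $v_{k+1}=V$ on $[0,\tau_{k+1}]$.

The motion of vehicle $1$ is forced as well. Since $-x_1(0)=d^-(\tau_1,V)$, Lemma~\ref{lem:sched} shows that it is at rest at $-\nu^2/(2a)$ at time $\tau_1-\nu/a$. Let
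\begin{equation*}
 r=\min\{h,(\uv-\nu)/a\},\qquad t=\tau_1+r\in[\tau_1-\nu/a,\ \tau_{k+1}],\qquad w=\nu+ar\le\uv .
\end{equation*}
Then $v_1(t)\le w$ and $x_1(t)\le(w^2-\nu^2)/(2a)$, so $y_1(t)\le(\kappa w^2-\nu^2)/(2a)=G(r)$. On the other hand, $y_{k+1}(t)=V(r-h)+V^2/(2b)$. As $G$ has slope $V$ on $(r,h)$, safety gives
\begin{equation*}
 kL\le y_1(t)-y_{k+1}(t)\le G(r)+V(h-r)-\frac{V^2}{2b}=G(h)-\frac{V^2}{2b}.
\end{equation*}
By~\eqref{eq:Hdef}, $h\ge H_1(kL)>0$, and so $h_k=h\ge H_1(kL)$. The last claim is the case $k=1$, which uses only two vehicles.
\end{proof}

It is natural to ask whether a better distributed controller could meet every schedule that a centralized one can meet. The answer is no, because the right motion for the first vehicle depends on the vehicle behind it.

\begin{theorem}[No distributed controller meets all feasible schedules]\label{thm:nogo}
For all values of the parameters, there are two instances with $N=2$ that satisfy (B) and have the same $x_1(0)$, $v_1(0)$ and $\tau_1$, with the following property. In each of them the schedule can be met, but not with the same motion of vehicle $1$. Hence every distributed controller fails to meet the schedule in at least one of them.
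\end{theorem}

\begin{proof}
Let
\begin{equation*}
 \epsilon=\frac13\Big(\frac V{2b}-\frac V{2(a+b)}\Big),\qquad \Lambda=\frac{V^2}{2a}+\frac{V^2}{2b}+V\epsilon .
\end{equation*}
All initial speeds are $V$. For a large $X$, let $x_1(0)=-X$ and $\tau_1=(X+\Lambda)/V$. Vehicle $1$ is at the origin at time $\tau_1$ exactly when $\int_0^{\tau_1}(V-v_1)\,dt=\Lambda$, and then
\begin{equation}\label{eq:lag}
 x_1(t)=V(t-\tau_1)+\int_t^{\tau_1}(V-v_1)\,dr .
\end{equation}

\emph{First instance.} Let $x_2(0)=-X-L-V\epsilon$ and $\tau_2=\tau_1+L/V$. To meet the schedule, vehicle $1$ brakes fully to a stop, rests for a time $\epsilon$, and then applies full throttle. Vehicle $2$ cruises for a time $\epsilon$ and then brakes fully. It stops at distance $L$ behind vehicle $1$ just as the latter starts, and from then on copies its speed. This is safe by Lemma~\ref{lem:y}, and both vehicles cross on time at speed $V$.

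Now take any execution that meets this schedule, and let $g=x_1-x_2-L\ge0$. Vehicle $2$ must cover at least the distance $L$ during $[\tau_1,\tau_2]$. So $g(\tau_1)=0$ and $v_2(\tau_1)=V$, and safety then gives $v_1(\tau_1)=V$. If $v_1\ge\mu>0$ on $[0,\tau_1]$, the safety inequality $2bg\ge(v_2-v_1)(v_2+v_1)$ would give $\dot g\ge-bg/\mu$. This is incompatible with $g(0)>0=g(\tau_1)$. Hence $v_1(t_0)=0$ for some $t_0<\tau_1$, and $v_1(t_1)=\uv$ for some $t_1\in(t_0,\tau_1)$. Using $1\ge-u_1/b$ on $[0,t_0]$ and $1\ge u_1/a$ on $[t_0,t_1]$, we get
\begin{equation*}
 \int_0^{t_1}(V-v_1)\,dt\ge\frac{V^2}{2b}+\frac{V^2-(V-\uv)^2}{2a}.
\end{equation*}
By~\eqref{eq:lag},
\begin{equation}\label{eq:I}
 y_1(t_1)\le V(t_1-\tau_1)+V\epsilon+\frac{(V-\uv)^2}{2a}+\frac{\uv^2}{2b}
 =V(t_1-\tau_1)+V\epsilon+\frac{V^2}{2(a+b)} .
\end{equation}

\emph{Second instance.} Let $\tau_2=\tau_1+L/V+\epsilon$ and $x_2(0)=-V\tau_2$. To be on time, vehicle $2$ must keep the speed $V$ until $\tau_2$. Safety then requires
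\begin{equation}\label{eq:II}
 y_1(t)\ge V(t-\tau_1)-V\epsilon+\frac{V^2}{2b}\qquad\text{for } t\in[0,\tau_2].
\end{equation}
This can be arranged. Let vehicle $1$ brake fully to the speed $V-b\epsilon>0$, hold it, and return to $V$ at full throttle, with the holding time chosen so that $\int(V-v_1)\,dt=\Lambda$. For large $X$ the maneuver ends before $\tau_1$. Then $x_1(t)\ge V(t-\tau_1)$ and $v_1^2\ge V^2-2Vb\epsilon$, so the inequality in~\eqref{eq:II} holds for all $t\ge0$. With $v_2\equiv V$, the schedule is met.

Both instances satisfy (B) for large $X$. A motion of vehicle $1$ that served both would satisfy~\eqref{eq:I} and~\eqref{eq:II}, which together give $2\epsilon\ge3\epsilon$, a contradiction. Under a distributed controller, vehicle $1$ moves in the same way in both instances.
\end{proof}

\subsection{Consequences for intersection management}

The manager in~\cite{TC} prescribes equally spaced times
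\begin{equation}\label{eq:equal}
 \tau_j=\tau_1+(j-1)\delta,\qquad 0\le\delta\le T^{\text{nom}}\triangleq\Dc(\nu,V)/\nu .
\end{equation}
For these schedules we can determine the optimal occupancy time up to the additive constant $c_1$.

\begin{corollary}[Occupancy time]\label{cor:occ}
Assume (A) and~\eqref{eq:equal}, and consider executions with $T_1=\tau_1$.
\begin{itemize}
\item[(a)] Every $\sigma$-prompt execution satisfies
\begin{equation}\label{eq:occ}
 \tauocc\le(N-1)\max\Big\{\delta,\frac{\sigma L}V\Big\}+\frac{L+\Delta}V+c_\sigma .
\end{equation}
\item[(b)] Every valid execution satisfies $\tauocc\ge(N-1)\max\{\delta,L/V\}+(L+\Delta)/V$.
\item[(c)] If $\delta<L/V$, the controller of Section~\ref{sec:ctrl} maximizes every $x_j(t)$, and so minimizes $\tauocc$, among all safe executions with the same motion of vehicle $1$. Its fuel cost satisfies $\int_0^\infty|u_j|\,dt\le4V$ for every $j$.
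\end{itemize}
\end{corollary}

\begin{proof}
Part (a) is~\eqref{eq:exit}, and (b) follows from~\eqref{eq:lower} and the speed limit.

For (c), note that $\tau_j<\hat\tau_j\le T_j$ for $j\ge2$, so no follower switches. Consider another safe execution with $\tilde x_1=x_1$. If $\tilde y_{j-1}\le y_{j-1}$, then $\tilde y_j\le y_{j-1}-L$, and Lemma~\ref{lem:fast}(b) gives $\tilde x_j\le x_j$ and $\tilde y_j\le y_j$. Induction proves the first claim.

For $t>V/a$ the followers have $\bar v=V$, so~\eqref{eq:tight} gives $[u_j]_+\le[u_{j-1}]_+\le\dots\le[u_1]_+$ a.e. After time $V/a$, vehicle $1$ gains speed only in one final monotone stretch, and so gains at most $V$. Adding at most $V$ for the interval $[0,V/a]$, we get $\int_0^\infty[u_j]_+\,dt\le2V$. By Lemma~\ref{lem:speed}, $v_j$ is eventually $V$. Hence $\int_0^\infty|u_j|\,dt=2\int_0^\infty[u_j]_+\,dt+v_j(0)-V\le4V$.
\end{proof}

The last term of~\eqref{eq:TCocc} is chosen in~\cite{TC} so that a following group can start on time. The bound~\eqref{eq:occ} has the same property when $\sigma L\le L+\Delta$. Indeed, if $\tau_{N+1}-\tau_1$ is at least its right-hand side, then~\eqref{eq:cum} gives $T_{N+1}\le\tau_{N+1}$.

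\section{Numerical comparison}\label{sec:num}

We evaluate the bounds for the parameters of~\cite[Section~V]{TC}: $N=8$, $L=4$\,m, $\Delta=12$\,m, $V=60$\,km/h, $\nu=48$\,km/h, $a=3$\,m/s$^2$, $b=4$\,m/s$^2$ and $\sigma_0=1.2$. They give $c_1\approx1.004$\,s and $c_{1.2}\approx1.295$\,s. The optimal constant for consecutive vehicles is $H_1(L)\approx1.244$\,s, against the reported $\Tiat\approx1.59$\,s. Table~\ref{tab:occ} compares the occupancy times. Its simulated values are quoted from~\cite{TC}, and we have run no simulations of our own.

\begin{table}[htb]
\caption{Occupancy time in seconds for $N=8$}\label{tab:occ}
\centering
\begin{tabular}{lcc}
 & $\delta=0$ & $\delta=T^{\text{nom}}$\\ \hline
Bound~\eqref{eq:TCocc}, as reported in~\cite{TC} & 12.72 & 12.72\\
Bound~\eqref{eq:occ} for the controller of~\cite{TC} & 4.28 & 10.92\\
Bound~\eqref{eq:occ} for the controller of Section~\ref{sec:ctrl} & 3.65 & 10.63\\
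Simulation in~\cite{TC} & 3.3 & 9.72\\
Lower bound for every valid execution & 2.64 & 9.62
\end{tabular}
\end{table}

For $\delta=0$, each additional vehicle adds about $1.59$\,s to~\eqref{eq:TCocc}. It adds $0.288$\,s to our bound for the same controller, and the optimal $0.24$\,s to our bound for the new one.

\section{Conclusions}\label{sec:conc}

In the model of~\cite{TC}, the braking-distance constraint costs a string of vehicles a bounded amount of time, independent of its length. We have found the optimal worst-case bounds on approach times and a distributed controller that attains them, and we have shown that some loss relative to centralized control is unavoidable. Two questions remain open. First, the least worst-case gap between a distributed controller and the centralized optimum is at most $c_1$, but we have not determined it. Likewise, we do not claim that the additive constant in~\eqref{eq:occ} is optimal for a fixed schedule. Second, our controller optimizes time, and we have bounded its fuel cost only for closely spaced schedules. The best fuel cost compatible with our timing guarantees is not known.

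\begin{thebibliography}{99}

\bibitem{TC} P.~Tallapragada and J.~Cort\'es, ``Distributed control of vehicle strings under finite-time and safety specifications,'' \emph{IEEE Trans. Control Netw. Syst.}, vol.~5, no.~3, pp.~1399--1411, 2018. arXiv:1701.03580.

\bibitem{TC2} P.~Tallapragada and J.~Cort\'es, ``Hierarchical-distributed optimized coordination of intersection traffic,'' arXiv:1601.00246.

\bibitem{KCK} H.~Kowshik, D.~Caveney, and P.~R. Kumar, ``Provable systemwide safety in intelligent intersections,'' \emph{IEEE Trans. Veh. Technol.}, vol.~60, no.~3, pp.~804--818, 2011.

\bibitem{GT} D.~Gadginmath and P.~Tallapragada, ``Data-driven distributed intersection management for connected and automated vehicles,'' arXiv:2005.03304.

\bibitem{PN} S.~Pruekprasert and S.~Nakadai, ``Safe arrival scheduling at constraint waypoints in UAM corridors,'' in \emph{AIAA SciTech Forum}, 2025. arXiv:2605.31243.

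\bibitem{TBB} P.~S. Trakas, C.~P. Bechlioulis, and T.~Berger, ``Safe platooning under input constraints with link-wise velocity string stability,'' arXiv:2610.39964.

\bibitem{MK} D.~Miculescu and S.~Karaman, ``Polling-systems-based autonomous vehicle coordination in traffic intersections with no traffic signals,'' \emph{IEEE Trans. Autom. Control}, vol.~65, no.~2, pp.~680--694, 2020. arXiv:1607.07896.

\bibitem{TB} R.~W. Timmerman and M.~A.~A. Boon, ``Platoon forming algorithms for intelligent street intersections,'' arXiv:1901.04583.

\bibitem{JBB} P.~C. Joshi, M.~A.~A. Boon, and S.~C. Borst, ``Trajectories and platoon-forming algorithm for intersections with heterogeneous autonomous traffic,'' arXiv:2311.07435.

\bibitem{CD} A.~Colombo and D.~Del~Vecchio, ``Least restrictive supervisors for intersection collision avoidance: A scheduling approach,'' \emph{IEEE Trans. Autom. Control}, vol.~60, no.~6, pp.~1515--1527, 2015.

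\bibitem{Gipps} P.~G. Gipps, ``A behavioural car-following model for computer simulation,'' \emph{Transp. Res. B}, vol.~15, no.~2, pp.~105--111, 1981.

\bibitem{KWG} S.~Krau{\ss}, P.~Wagner, and C.~Gawron, ``Metastable states in a microscopic model of traffic flow,'' \emph{Phys. Rev. E}, vol.~55, no.~5, pp.~5597--5602, 1997.

\bibitem{Webster} F.~V. Webster, \emph{Traffic Signal Settings}, Road Research Technical Paper no.~39. London: HMSO, 1958.

\end{thebibliography}

\end{document}
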